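\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1.} {\sl #2}\par\medskip}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\tG}{\tilde G}\newcommand{\tM}{\tilde M}\newcommand{\tL}{\tilde L}
\newcommand{\tT}{\tilde T}\newcommand{\tK}{\tilde K}
\newcommand{\A}{\mathcal A}\newcommand{\E}{\mathcal E}\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\f}{\mathfrak}\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Archimedean twisted endoscopic transfer\\ as a linear operator preserving supports}
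\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction}

\medskip
We use the notation of Waldspurger's article [IV]. Let $(G,\tG,{\bf a})$ be a triple over $\R$ and ${\bf G}'$ a relevant elliptic endoscopic datum. That article proves a stable Paley--Wiener theorem, constructs the spectral transfer, and deduces that a $K$-finite test function has a $K'$-finite transfer. These results concern orbital integrals. They do not say where a transfer is supported or how large it is. We strengthen them to results about the functions themselves.

Our main result, Theorem 4.2, realizes the transfer by one linear operator $\cT_\epsilon$, which depends on an arbitrarily small $\epsilon>0$. If we suppress the auxiliary data, its properties are the following. It does not enlarge supports: a function supported in the ball of radius $t\geq\epsilon$, for the Cartan decomposition, goes to a function supported in the ball of the same radius, and likewise for all invariant convex sets. It sends functions whose $K$-types have norm at most $n$ to functions whose $K'$-types have norm at most $n+c$. Finally, it satisfies the $L^2$-Sobolev estimates
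$$\|\cT_\epsilon f\|_k\ll_{k,\epsilon}(1+t)^{k+r}\|f\|_{k+r}$$
with a fixed $r$. Thus the same operator also transfers finitely differentiable functions and Schwartz functions. None of $\epsilon$, $c$, $r$ can be taken to be zero (4.4). We do not determine the least values of $c$ and $r$. The theorem rests on a Paley--Wiener theorem for every twisted space, with exact convex supports and a linear section (Theorem 1.4), and on its stable form (4.1).

The existence of the transfer is due to Shelstad [S]. For test functions it relies on the description of orbital integrals by Bouaziz [B2] and Renard [R]. The results closest to ours are the $K$-finite Paley--Wiener theorems of Clozel--Delorme [CD] and Delorme--Mezo [DM]. They keep track of the radius of a ball. They give no estimate uniform in the $K$-types, so they cannot be summed to treat a general test function. Anker [An] used convex supports for bi-$K$-invariant functions. For Schwartz functions on connected groups, where supports play no role, the invariant Paley--Wiener theorem is due to Arthur [A2] and the stable one to Sunohara [Su]; the transfer operators of [Su] act on orbital integrals. The spectral transfer has been made explicit by Mezo [Me] and by Kaletha--Mezo [KM]. We only use its existence, from [IV].

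Section 1 states the Paley--Wiener theorem. Section 2 induces $K$-finite distributions from the Levi factor of a parabolic subalgebra stable under the Cartan involution, without changing their support. Section 3 constructs the section, and Section 4 applies it to endoscopy. Several ideas are borrowed. Section 2 uses Kostant's Laplacian [K1] in the manner of Atiyah's transversally elliptic operators [At]. The character formula obtained there is due to Vogan [V1] in the untwisted case, and the construction is akin to the index functions of Labesse [L]. The use of minimal $K$-types and of Arthur's multipliers in 3.2 and 3.3 follows [CD]. The kernel in 3.6 is that of Stein's extension operator [St].

\section{A Paley--Wiener theorem with exact supports}

\subsection{The setting}
The triple $(G,\tG,{\bf a})$ satisfies the hypotheses of [IV] 1.1, and $\omega$ is unitary. Haar measures are fixed. A group or twisted space is denoted by the same letter as its set of real points.

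Since $\theta$ has finite order on the centre, $\tG$ is a component of a reductive algebraic group $G^+$ with identity component $G$, cf.\ [W]. Fix a Cartan involution $\vartheta$ of $G^+$ preserving $\tM_0$, with fixed group $K^+$. Put $K=K^+\cap G$ and $\tK=K^+\cap\tG$. Then $\f g=\f k\oplus\f p$ and $\tG=\tK\exp\f p$. Levi spaces are taken in ${\cal L}(\tM_0)$, and $\A_{\tM}\subset\f a_0=\A_{M_0}\subset\f p$. By Mostow's theorem, every maximal twisted torus of $\tM$ is $M$-conjugate to a $\vartheta$-stable one. We normalize $H_{\tM}$ to vanish on $\tK\cap\tM$. Every choice of $H_{\tG}$ arises in this way, after a translation of $\tK$ by $\f A_{\tG}$.

Fix a $G^+$-invariant form on $\f g$, positive on $\f p$ and negative on $\f k$. It defines all norms below. A subset $C\subset\f p$ is \emph{admissible} if it is compact, convex, $K^+$-stable and contains $0$. An example is the ball $B_t$ of radius $t$. Put
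$$G[C]=K\exp C,\qquad \tG[C]=\tK\exp C,\qquad R_C=1+\max_{X\in C}|X|.$$
Kostant's convexity theorem [K2] gives

(1) $G[C_1]\,\tG[C_2]\subset\tG[C_1+C_2]$, and the Iwasawa projections map $G[C]$ into $C\cap\f a_0$.

\noindent The space $\A_{\tM}$ is the fixed space in $\f a_0$ of a subgroup of $N_{K^+}(\f a_0)$. Hence

(2) the orthogonal projection on $\A_{\tM}$ maps $C\cap\f a_0$ into $C$.

The norm $|\mu|$ of a $K$-type is the largest norm of its weights. A function or distribution on $\tG$ has \emph{type $C$} if it is supported in $\tG[C]$. It has \emph{level $n$}, where $n\geq1$, if its left and right $K$-types have norm at most $n$. We write $\|f\|_k$ for the sum of the $L^2$-norms of the left and right derivatives of $f$ of total order at most $k$. We write $\E(\tG)$ for the space of compactly supported distributions that are $K$-finite on both sides.

The letters $c$ and $r$ denote constants which depend only on the fixed data and may increase from line to line; $r$ is an integer. Constants implied by $\ll$ may depend on $\epsilon$ and on the orders of the norms. They never depend on types, levels, representations or functions.

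\subsection{Recollections on tempered representations}
Let $\pi$ be an irreducible tempered representation of $G$, with infinitesimal character $\nu_\pi\in\f h^*$. The real and imaginary parts of $\nu_\pi$, relative to $\f h_\R^*$, are orthogonal. The following facts are uniform in $\pi$.

(1) If the $K$-type $\mu$ occurs in $\pi$, then $|\re\nu_\pi|\leq|\mu|+c$. The vectors of level $n$ form a space of dimension $\ll n^r$.

This follows from Frobenius reciprocity and the description of the $K$-types of discrete series. Let $\Delta_G=1-\sum X_i^2$, for orthonormal bases of $\f k$ and $\f p$. Expressing $\Delta_G$ through the Casimir operators of $G$ and $K$, we get

(2) $\Delta_G$ acts on the $\mu$-isotypic space by a scalar $\asymp(1+|\mu|+|\nu_\pi|)^2$. So a fixed element of $U(\f g)$ of degree $j$ has norm $\ll(n+|\nu_\pi|)^j$ on vectors of level $n$. It raises the level by a bounded amount.

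For $H\in\f p$, let $2\rho_G(H)$ be the sum of the positive eigenvalues of ${\rm ad}\,H$. By [CHH] and Harish-Chandra's bound for $\Xi$, unit vectors $v,v'$ of level $n$ satisfy
$$|\langle\pi(\exp H)v,v'\rangle|\ll n^r(1+|H|)^re^{-\rho_G(H)}.\leqno(3)$$
In Cartan coordinates, the Haar measure has density $\ll e^{2\rho_G(H)}$.

Fix $\kappa\in\tK$. The bijection $g\mapsto g\kappa$ turns $D\in\E(\tG)$ into a distribution on $G$, and so defines $\pi(D)$. For $k\in\mathbb Z$, put
$$|D|_k=\sup_\pi\,(1+|\nu_\pi|)^k\|\pi(D)\|.$$
This does not depend on $\kappa$, and it is finite for $k$ negative enough. The Plancherel measure has polynomial growth. So for $D$ of level $n$, $F\in C_c^\infty(\tG)$ and $k,s\geq0$, the Plancherel formula, (1) and (2) give
$$\|D\|_k\ll \sup_\pi\,(n+|\nu_\pi|)^{k+r}\|\pi(D)\|,\qquad |\langle D,F\rangle|\ll n^r|D|_{-s}\|F\|_{s+r}.\leqno(4)$$

A \emph{virtual character} is a linear combination of characters of $\omega$-representations of finite length. It can be evaluated on $\E(\tG)$. It is a locally integrable function, smooth on the strongly regular set ([B1], [W]).

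\subsection{Paley--Wiener spaces}
The space $D_{ell,0}(\tM,\omega)$ carries the elliptic inner product. It is the orthogonal sum, over infinitesimal characters, of subspaces of bounded dimension ([IV] 2.2). We call $\tau\in D_{ell,0}(\tM,\omega)$ \emph{basic} if it has norm $1$ and has an infinitesimal character $\mu_\tau$. We put $|\tau|=|\mu_\tau|$. A basic element is a combination, with bounded coefficients, of boundedly many characters of unitary tempered $\omega$-representations of bounded length ([W] Theorem 7.3).

In an elliptic triple $(M_1,\sigma,\tilde r)$ for $\tM$, the fixed space of $\tilde r$ in $\A_{M_1}$ is $\A_{\tM}$. Hence $\im\mu_\tau$ takes finitely many values, determined by $\omega$. It follows that the basic elements with $|\tau|\leq n$ span a space of dimension $\ll n^r$.

The \emph{transform} of a compactly supported distribution on a Euclidean space is the function $\lambda\mapsto\int e^{\langle\lambda,H\rangle}$. Consider the $W(\tM_0)$-invariant families
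$$\varphi(\tau,\lambda),\qquad \tau\in D_{ell,0}(\tM,\omega),\quad\lambda\in\A_{\tM,\C}^*,\quad\tM\in{\cal L}(\tM_0),$$
that are linear in $\tau$. Such a family has \emph{type $C$} if each $\varphi(\tau,\cdot)$ is the transform of a distribution supported in $C\cap\A_{\tM}$. It has \emph{level $n$} if it vanishes on the basic $\tau$ with $|\tau|>n$. Put
$$|\varphi|_k=\sup\,(1+|\tau|+|\lambda|)^k|\varphi(\tau,\lambda)|,$$
over basic $\tau$ and imaginary $\lambda$. For a single transform $\phi$, the type and $|\phi|_k$ are defined in the same way, without $\tau$.

Let $PW[C]$ be the space of families of type $C$ for which all these norms are finite. By [IV] Lemma 1.3, the inductive limit of these spaces is $PW^\infty(\tG,\omega)$. Let $PW^{-\infty}$ be the space of families of some type and some level. For $D\in C_c^\infty(\tG)$ or $D\in\E(\tG)$, put
$$pw(D)(\tau,\lambda)=\tr\Ind_{\tM}^{\tG}(\tau_\lambda)(D).$$

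Let $\phi$ be the transform of a distribution supported in a ball of radius $R\geq1$. A first derivative $\phi'$ is the convolution of $\phi$ with a rescaled Schwartz function. So we have Bernstein's inequality: for $A\geq1$ and $k\in\mathbb Z$, on the imaginary axis,
$$\sup\,(A+|\lambda|)^k|\phi'(\lambda)|\ll R\,\sup\,(A+|\lambda|)^k|\phi(\lambda)|.\leqno(1)$$

A linear map $U$ between spaces of the form $\E$ or $PW^{-\infty}$ is called \emph{controlled} if it has the following two properties. It sends an element $x$ of type $C$ and level $n$ to one of type $C$ and level $n+c$. For each $s\geq0$ there is $s'\geq0$ such that
$$|Ux|_{-s'}\ll(nR_C)^{s'}|x|_{-s}.$$
Finite sums and composites of controlled maps are controlled. For a $\vartheta$-stable subspace $\tL\subset\tG$, type $C$ means type $C\cap\f l$.

\subsection{Statement of the theorem}
\stm{Theorem}{There are constants $c,r$ with the following properties.

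(i) If $f\in C_c^\infty(\tG)$ has type $C$, then $pw(f)\in PW[C]$ and $|pw(f)|_k\ll R_C^r\|f\|_{k+r}$ for $k\geq0$. If $f$ has level $n$, then $pw(f)$ has level $n+c$.

(ii) For $0<\epsilon\leq1$ there is a continuous linear map $\cS_\epsilon:PW^\infty(\tG,\omega)\to C_c^\infty(\tG)$ with $pw\circ\cS_\epsilon=1$. For every admissible $C\supset B_\epsilon$ and every $\varphi\in PW[C]$, the function $\cS_\epsilon\varphi$ has type $C$, and
$$\|\cS_\epsilon\varphi\|_k\ll R_C^{k+r}|\varphi|_{k+r}\qquad(k\geq0).$$
If $\varphi$ has level $n$, then $\cS_\epsilon\varphi$ has level $n+c$.}

Proof of (i). By 1.1(1) and (2), an element of $\tG[C]$ acts in the compact picture of $\Ind(\tilde\pi_\lambda)$, for $\tilde\pi$ unitary, with norm at most $\max_{H\in C\cap\A_{\tM}}e^{\langle\re\lambda,H\rangle}$. The Euclidean Paley--Wiener theorem gives the assertion on types. The one on levels follows from 1.2(1).

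By 1.2(3) and the Cauchy--Schwarz inequality, the block of $\pi(f)$ between $K$-types $\mu,\mu'$ has norm $\ll(1+|\mu|+|\mu'|)^rR_C^r\|f\|_0$. Apply this to $\Delta_G^j*f*\Delta_G^j$ and use 1.2(2). The trace norm of $\pi(f)$ is then $\ll R_C^r(1+|\nu_\pi|)^{-k}\|f\|_{k+r}$. This proves the estimate. $\square$

The argument on types also applies to $D\in\E(\tG)$: use $C+B_t$ for every $t>0$, and note that derivatives only contribute polynomials in $\lambda$. Moreover $|pw(D)|_{-s}\ll n^r|D|_{-s}$ by 1.2(1). Thus

(1) the map $pw:\E(\tG)\to PW^{-\infty}$ is controlled.

Assertion (ii) is proved in 3.6. It has a geometric consequence.

\stm{Corollary}{Let $C$ be an admissible neighbourhood of $0$. An element of $I(\tG,\omega)$ is represented by a smooth function of type $C$ if and only if it vanishes at every strongly regular $\gamma$ that is elliptic in a Levi space $\tM$ and satisfies $H_{\tM}(\gamma)\notin C$.}

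Proof. If $\gamma\in\tM$ is conjugate into $\tG[C]$, the Iwasawa decomposition and 1.1(1), (2) give $H_{\tM}(\gamma)\in C$. Conversely, suppose the orbital integrals of $f$ vanish as stated. By 1.1(2), they vanish at every strongly regular $\gamma\in\tM$ with $H_{\tM}(\gamma)\notin C$. Weyl's integration formula on $\tM$ shows that $pw(f)$ has type $C$. Take $\cS_\epsilon pw(f)$ with $B_\epsilon\subset C$. It has the same orbital integrals as $f$, by [IV] Theorem 1.4. $\square$

\subsection{A lemma on multipliers}
Realize $\f h_\R$ in a maximally split Cartan subalgebra, so that $\f a_0\subset\f h_\R$. Let $W$ be the absolute Weyl group.

\stm{Lemma}{Let $F$ be the transform of a $W$-invariant distribution supported in $S\subset\f h_\R$. Suppose either that $S$ is the ball of radius $t$ and $C=B_t$, or that $C$ is admissible and $S$ is the convex hull of $W(C\cap\f a_0)$. Let $D\in\E(\tG)$ have type $C_0$. Then there is a unique $F\cdot D\in\E(\tG)$ such that $\pi(F\cdot D)=F(\nu_\pi)\pi(D)$ for all irreducible admissible $\pi$. It has type $C+C_0$ and the level of $D$.}

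Proof. For smooth $K$-finite functions and for balls, this is Arthur's multiplier theorem ([A1] Theorem III.4.2). Let $p_n$ be the idempotent on $K$ that projects on level $n$. Apply that theorem to $p_n*\psi_j$, where $\psi_j$ is an approximate identity invariant under $K$-conjugation. The resulting functions have bounded supports. By 1.2(1) and the Plancherel formula, they converge to a distribution $m$ with $\pi(m)=F(\nu_\pi)\pi(p_n)$. Put $F\cdot D=m*D$. By 1.1(1), it remains to show that $m$ is supported in $G[C]$ in the second case.

Choose compatible positive systems for $\f a_0$ and $\f h_\R$. Put $h(\Lambda)=\max_{H\in S}\Lambda(H)$. This function is sublinear and invariant under $W$ and $-\vartheta$. For dominant $\Lambda$, it equals the maximum of $\Lambda$ on $C\cap\f a_0$. Let $V_\Lambda$ be the algebraic representation of highest weight $\Lambda$, with a norm invariant under the compact form $G_u$ defined by $\vartheta$. For some $N$,
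$$\|V_\Lambda(m)\|=O\big((1+|\Lambda|)^Ne^{h(\Lambda)}\big).\leqno(1)$$

Fix $\Lambda$ and put $q(g)=\tr V_\Lambda(g\vartheta(g)^{-1})$. On $G$ this is the squared Hilbert--Schmidt norm of $V_\Lambda(g)$. On $G_u$ it is bounded by $\dim V_\Lambda$. Let $p$ be any regular function. The highest weights $\Lambda'$ in the Peter--Weyl expansion of $pq^j$ on $G_u$ satisfy $|\Lambda'|=O(1+j)$ and $h(\Lambda')\leq2jh(\Lambda)+O(1)$. By (1), for some $N'$,
$$|m(pq^j)|=O\big((1+j)^{N'}A^j\big),\qquad A=e^{2h(\Lambda)}\dim V_\Lambda.$$
These numbers are the moments of the compactly supported distribution $q_*(pm)$ on $\R$. Its transform therefore has exponential type at most $A$, and it is supported in $[-A,A]$. Regular functions are dense in $C^\infty(G)$, so $m$ is supported in $\{q\leq A\}$.

Let $H\in\f a_0$ be dominant and suppose $K\exp(H)K$ meets the support of $m$. Then $e^{2\Lambda(H)}\leq A$. Replacing $\Lambda$ by its large multiples gives $\Lambda(H)\leq h(\Lambda)$. This holds for all dominant $\Lambda$, so $H\in C$. $\square$

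\section{Cohomological induction of distributions}

\subsection{A $K$-finite chain map}
Let $Y\in i\f k$ be centralized by a $\vartheta$-stable maximal twisted torus. Let $L$ and $\tL$ be its centralizers in $G$ and $\tG$, and put $K_L=K\cap L$. Let $\f u\subset\f g_\C$ be the sum of the positive eigenspaces of ${\rm ad}\,Y$. Write $\f u=\f u_{\f k}\oplus\f u_{\f p}$ and
$$E=\textstyle\bigwedge\f u^*=\bigwedge\f u_{\f k}^*\otimes\bigwedge\f u_{\f p}^*.$$
An element $l$ of $L$ or $\tL$ acts on $E$ by an operator $\wedge(l)$, whose supertrace is
$$\delta(l)=\det(1-\Ad(l)^{-1}\,|\,\f u).$$

We work with compactly supported $\End(E)$-valued distributions on $G^+$, under convolution. Brackets are supercommutators. The differential of $\f u$-cohomology is an element $d\in U(\f u)\otimes\End(E)$. For a distribution $h$ on $L$ or $\tL$, let $h^\wedge$ be the direct image in $G^+$ of $h(l)\wedge(l)$. The map $h\mapsto h^\wedge$ is multiplicative, and $h^\wedge$ commutes with $d$.

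Let $d_0$ be the differential of $\f u_{\f k}$-cohomology, acting trivially on $\bigwedge\f u_{\f p}^*$. Write $d=d_0+d_1$. Grade $\bigwedge\f u_{\f p}^*$ by the pair (degree, eigenvalue of $Y$), in lexicographic order. Then

(1) $d_1$ strictly increases this grading.

\noindent Indeed, the terms coming from the action of $\f u_{\f p}$ and from $[\f u_{\f p},\f u_{\f p}]$ raise the degree. Those coming from $[\f u_{\f k},\f u_{\f p}]$ preserve the degree and raise the eigenvalue of $Y$.

Let $\partial$ be the adjoint of $d_0$ for the Killing form of $[\f k,\f k]$, and put $\Box_0=[d_0,\partial]$. Kostant's theorem [K1] describes $\Box_0$ on $V_\mu\otimes\bigwedge\f u_{\f k}^*$. On the component of $\f k_L$-highest weight $\xi$, it is the scalar $\frac12(\|\mu+\rho_K\|^2-\|\xi+\rho_K\|^2)\geq0$, computed with that form. It vanishes only for $\xi$ of the form $w(\mu+\rho_K)-\rho_K$. These scalars are rationals with bounded denominators. So the projector $e_0$ on the kernel and the Green operator $\Gamma$ are bounded. They are given by distributions on $[K^0,K^0]$, and $[d_0,\partial\Gamma]=1-e_0$. Moreover,

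(2) on the image of $e_0$ in $V_\mu\otimes E$, every $K_L$-type $\xi$ satisfies $\big||\xi|-|\mu|\big|\leq c$.

Let $N$ be the number of pieces of the grading. Put
$$\be=(1-[d,\partial\Gamma])^N=(e_0-[d_1,\partial\Gamma])^N.$$
All these elements commute with the diagonal action of $K_L$. The first expression shows that

(3) $\be$ commutes with $d$, and $1-\be=[d,b_0]$ with $b_0$ a polynomial in $d,\partial,\Gamma$.

\noindent The second expression and (1) show that

(4) $\be$ is a finite sum of products of $d_1,\partial,\Gamma,e_0$, each containing a factor $e_0$.

\subsection{The induction map}
For $h\in\E(\tL)$, put $J(h)=\str_E(\be*h^\wedge*\be)$.

\stm{Proposition}{(i) $J$ is a controlled map from $\E(\tL)$ to $\E(\tG)$.

(ii) Let $\Theta$ be a tempered virtual character of $\tG$. The function $\delta\,\Theta|_{\tL}$, defined almost everywhere, is a virtual character of $\tL$, and
$$\Theta(J(h))=(\delta\,\Theta|_{\tL})(h)\qquad(h\in\E(\tL)).$$
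If $\Theta$ has infinitesimal character $\nu$, the infinitesimal characters occurring in $\delta\,\Theta|_{\tL}$ have norm at most $|\nu|+c$.}

Proof of (i). Let $h$ have type $C$ and level $n$. Since $\be$ is supported on $K$, the distribution $J(h)$ has type $C$. Let $p_n$ now be the level projector of $K_L$. Then $h^\wedge=p_n^\wedge h^\wedge p_n^\wedge$. By 2.1(2) and (4), $\be p_n^\wedge=p_n^\wedge\be$ has level $n+c$, hence so does $J(h)$.

Let $\pi$ be irreducible and tempered, and take $\kappa\in\tK\cap\tL$. By 1.2(2), the entries of $\be p_n^\wedge$ act in $\pi$ with norm $\ll(n+|\nu_\pi|)^r$. So it suffices to bound the value of $h$ on the functions
$$F(l\kappa)=\wedge(l\kappa)_{ij}\,\langle\pi(l)v,v'\rangle,$$
where $v,v'$ are unit vectors of level $n+c$.

Let $H\in\f l\cap\f p$. Since $\vartheta\f u=\f u$, the eigenvalues of $H$ on $\f u$ are symmetric about $0$. They are also its eigenvalues on $\bar{\f u}$. Hence
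$$\|\wedge(\exp H)\|\ll e^{\rho_G(H)-\rho_L(H)}.$$
By 1.2(2) and (3), the derivatives of $F$ of order $k$ on $K_L\exp(H)K_L\kappa$ are
$$\ll(n+|\nu_\pi|)^{k+r}(1+|H|)^re^{-\rho_L(H)}.$$
Multiply $F$ by a cutoff with uniformly bounded derivatives, equal to $1$ on the ball of radius $R_C$ and supported in that of radius $R_C+1$. The product has $\|\cdot\|_k$-norm $\ll R_C^r(n+|\nu_\pi|)^{k+r}$ on $\tL$. Now 1.2(4) for $\tL$ gives
$$\|\pi(J(h))\|\ll R_C^r(n+|\nu_\pi|)^{s+r}|h|_{-s}.\qquad\square$$

The proof of (ii) occupies the next two subsections. We may assume that $\Theta$ is the character of a unitary $\omega$-representation $(\pi,\tilde\pi)$ with $\pi$ irreducible and tempered.

\subsection{The character of the cohomology}
The distributions of 2.1 act on the complex ${\cal C}=\pi^\infty\otimes E$, and we denote the operators by the same letters. The elements $d$ and $\be$ are distributions on the connected derived group, where $\omega$ is trivial. So $h^\wedge$ acts as a chain map, and $\Theta(J(h))=\str(\be h^\wedge\be)$.

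On the subcomplex $p_n^\wedge{\cal C}$, the map $\be$ has finite rank and is homotopic to the identity. So this subcomplex has finite-dimensional cohomology, and its coboundaries are closed. Hence the spaces
$$H^i=\ker d^i\big/\overline{d({\cal C}^{i-1})}$$
are admissible $\omega$-representations of $\tL$, with level $n$ part $H^i(p_n^\wedge{\cal C})$. By the Casselman--Osborne theorem [CO], $\f Z(G)$ acts on them through the Harish-Chandra homomorphism into $\f Z(L)$. They are thus $\f Z(L)$-finite, hence of finite length. Their infinitesimal characters lie in $W\nu_\pi$ up to a shift by $\rho(\f u)$.

Let $\Theta_L$ be the virtual character of $\sum(-1)^iH^i$. If $h$ has level $n$, then $\be h^\wedge\be$ and $\be h^\wedge$ are chain maps of finite rank with image in $p_n^\wedge{\cal C}$. Hopf's trace formula gives
$$\Theta(J(h))=\str(\be h^\wedge)=\Theta_L(h)\qquad(h\in\E(\tL)).\leqno(1)$$

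We extend the second equality to all test functions. Consider the Sobolev completions of $\cal C$ defined by the Casimir operator of $K$. By 1.2(2), they are also those defined by $\Delta_G$. We measure the order of an operator on this scale. An element of $U(\f g)$ of degree $j$ has order $j$. The operators $e_0$, $\Gamma$, and $h^\wedge$ for $h\in C_c^\infty(\tL)$, have order $0$. An operator of sufficiently negative order is of trace class, and

(2) $\str[d,y]=0$ if $y$ is odd and of sufficiently negative order.

Let $Q=(1+\Omega)^\wedge$, where $\Omega\geq0$ is the Casimir operator of $K_L$. By 2.1(2) and (4), $\be Q^{-m}$ has order at most $c-2m$. For $h\in C_c^\infty(\tL)$, the operator $Q^mh^\wedge=((1+\Omega)^mh)^\wedge$ has order $0$. If $b$ commutes with $Q$, then $\be bh^\wedge=(\be Q^{-m})b(Q^mh^\wedge)$. Therefore

(3) $\be bh^\wedge$ has order $-\infty$ whenever $b$ has finite order and commutes with $Q$.

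\noindent The same factorization shows that $h\mapsto\str(\be h^\wedge)$ is continuous on $C_c^\infty(\tL)$. By (1) and the density of $K_L$-finite functions, it equals $\Theta_L$.

\subsection{Computation on the regular set}
It remains to show that $\Theta_L=\delta\,\Theta|_{\tL}$. Since $\Theta_L$ is locally integrable, it suffices to test on $h\in C_c^\infty(\tL)$ supported in the strongly regular set of $\tG$. We replace $\be$ by a homotopic chain map supported near $1$.

Let $\mathbb A$ be the space of finite sums $\sum u_i*a_i$, where $u_i\in U(\f g)$ and $a_i$ is an $\End(E)$-valued distribution on $K$ that is smooth outside $1$. It is an algebra. The operator $\Delta_0=Q+\Box_0$ on $L^2(K)\otimes E$ is self-adjoint and at least $1$. It is elliptic, because the symbol of $Q$ controls $\f k_L$ and that of $\Box_0$ controls $\f u_{\f k}\oplus\bar{\f u}_{\f k}$. So $\Delta_0^{-1}$ lies in $\mathbb A$ and has order $-2$. It preserves the grading of 2.1.

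Put $\Delta=Q+[d,\partial]=\Delta_0+[d_1,\partial]$. By 2.1(1), the series
$$\Delta^{-1}=\sum_{j\geq0}(-\Delta_0^{-1}[d_1,\partial])^j\Delta_0^{-1}$$
is finite. Thus $\Delta^{-1}$ lies in $\mathbb A$ and has order $-2$. It commutes with $d$ and $Q$, and $1-\Delta^{-1}Q=[d,\Delta^{-1}\partial]$. For every $m$ we obtain
$$1-\Delta^{-m}Q^m=[d,b],$$
where $b\in\mathbb A$ commutes with $Q$. Using a cutoff on $K$, write $b=b'+b''$, where $b'$ is supported close to $1$ and $b''$ has order $-\infty$. Put
$$P=1-[d,b']=\Delta^{-m}Q^m+[d,b''].$$
Then $Ph^\wedge$ is a chain map of order $-2m$, and
$$Ph^\wedge-\be Ph^\wedge=[d,b_0Ph^\wedge],\qquad \be h^\wedge-\be Ph^\wedge=[d,\be b'h^\wedge].$$
By 2.3(3), $\be b'h^\wedge=\be bh^\wedge-\be b''h^\wedge$ has order $-\infty$. For large $m$, 2.3(2) gives $\Theta_L(h)=\str(Ph^\wedge)$.

If the cutoff is small enough, the distributions $P*h^\wedge$ and $b'*h^\wedge$ are supported where $\Theta$ is smooth. Convolve the trace class operator $Ph^\wedge$ with an approximate identity of $G$ and pass to the limit. This gives
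$$\str(Ph^\wedge)=\langle\Theta,\str_E(P*h^\wedge)\rangle=\langle\Theta,\str_Eh^\wedge\rangle-\langle\Theta,\str_E[d,b'*h^\wedge]\rangle.$$
The distribution in the last term is a sum of commutators $X*y-y*X$ with $X\in\f u\subset[\f g,\f g]_\C$. It is killed by $\Theta$, which is invariant under $[\f g,\f g]$. The other term is $\int_{\tL}h\,\delta\,\Theta$. This proves Proposition 2.2. $\square$

\section{Construction of the section}

\subsection{The space attached to a twisted torus}
Let $\tT$ be a $\vartheta$-stable maximal twisted torus that is elliptic in a Levi space $\tM$. Write $\f t^\theta=\f c\oplus\f a$, with $\f c\subset\f k$ and $\f a=\A_{\tM}$. Choose $\kappa\in\tK\cap\tT$, and a generic $Y\in i\f c$. The space $\tL$ of 2.1 is then the centralizer of $\f c$.

The centralizer of $\f t^\theta$ in $G$ is $T$, so $\tL\cap\tM=\tT$. A generic element of $\f a$ therefore defines a Borel subgroup of $L$ over $\R$, normalized by $\tT$. Thus $L$ is quasi-split and $\tT$ is a minimal Levi space of $\tL$. Put $W_{\tT}=N_L(\tT)/T$.

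Let $\X$ be the set of one-dimensional $\omega$-representations $\chi$ of $\tT$ that are invariant under $\exp\f a$ and satisfy $\chi(\kappa)=1$. They are unitary. The quotient of two of them is a character of the compact group $T/(1-\theta)(T)\exp\f a$, whose Lie algebra is $\f c$. The group $W_{\tT}$ permutes them up to scalars. We write $\langle w\chi_1,\chi\rangle$ for the coefficient of $\chi$ in $w\chi_1$.

Let $\nu_\chi$ be the differential of the character of $T$ underlying $\chi$. We have

(1) $\nu_\chi$ is central for $L$, that is, it vanishes on $\f t\cap[\f l,\f l]$.

\noindent Indeed $\nu_\chi$ is $\theta$-invariant on this space, because $d\omega$ vanishes there. The $\theta$-fixed part of this space lies in $\f a$, because $\f c$ is central in $\f l$.

For $\lambda\in\f a_\C^*$, let $\Theta_{\chi,\lambda}$ be the character of $\Ind_{\tT}^{\tL}(\chi_\lambda)$. It vanishes on the regular elements not conjugate into $\tT$. On $\tT$, the formula for induced characters reads
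$$|\det(1-\Ad\gamma\,|\,\f l/\f t)|^{1/2}\,\Theta_{\chi,\lambda}(\gamma)=\sum_{w\in W_{\tT}}(w\chi)_{w\lambda}(\gamma).\leqno(2)$$

\subsection{Distributions supported on $\tK\cap\tL$}
\stm{Lemma}{Let $\chi\in\X$ and let $b$ be a polynomial on $\f a_\C^*$. There is $u\in\E(\tL)$, supported on $\tK\cap\tL$, such that:

(i) $\Theta_{\chi_1,\lambda}(u)=\sum_{w\in W_{\tT}}\langle w\chi_1,\chi\rangle\,b(w\lambda)$ for all $\chi_1\in\X$ and $\lambda\in\f a_\C^*$;

(ii) $\pi(u)=0$ for every irreducible tempered $\pi$ of $L$ with $\re\nu_\pi\neq\re\nu_\chi$.}

Proof. Let $\Sigma$ be the finite set of characters of $T$ with differential $\nu_\chi$. It is stable under $N_L(T)$, by 3.1(1). For $\sigma\in\Sigma$ and $\lambda\in(\f t\cap\f p)_\C^*$, let $I(\sigma,\lambda)$ be the principal series of $L$, in the compact picture. Let $\F$ be the set of minimal $K_L$-types of these series. Let $\mathbb H$ be the algebra of $K_L$-finite distributions on $L$ supported on $K_L$, and let $p\in\mathbb H$ be the projector on $\F$. We use the following results.

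(1) (Vogan, [V2] Chapter 6.) Every irreducible constituent of $I(\sigma,0)$ contains an element of $\F$. The space $pI(\sigma,\lambda)$ is the sum of the minimal $K_L$-types of that series. Non-conjugate $\sigma$ have no minimal $K_L$-type in common. An irreducible tempered $\pi$ containing an element of $\F$ satisfies $|\re\nu_\pi|\leq|\re\nu_\chi|$.

(2) (Delorme [D1] and Clozel--Delorme [CD]; see the account in [D2] Section 1.) The intertwining operators $I(\sigma,\lambda)\to I(w\sigma,w\lambda)$ can be normalized to be invertible and independent of $\lambda$ on minimal $K_L$-types. The functions $\lambda\mapsto I(\sigma,\lambda)(v)$, for $v\in p\mathbb Hp$, are exactly the polynomials with values in $\End(pI(\sigma,\lambda))$ that are equivariant, through these operators, under the stabilizer of $\sigma$ in $N_L(T)/T$.

We look for $u$ in $p\mathbb Hp*\kappa$. For $\pi$ as in (1), the central component of $\re\nu_\pi$ is $\re\nu_\chi$, so these two vectors are equal. Hence (ii) holds for every such $u$. If $\nu_{\chi_1}\neq\nu_\chi$, their real parts differ, and both sides of (i) vanish.

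Let $V$ be the span of the finitely many $\chi_1\in\X$ with $\nu_{\chi_1}=\nu_\chi$. Let $\cal M$ be the space of $W_{\tT}$-equivariant polynomial maps $\f a_\C^*\to V^*$. Let ${\cal N}\subset{\cal M}$ consist of the maps $\lambda\mapsto(\chi_1\mapsto\Theta_{\chi_1,\lambda}(u))$, for $u\in p\mathbb Hp*\kappa$. It suffices to prove that $\cal N=M$.

In $\Ind(\chi_{1,\lambda})$, the element $\kappa$ acts by an operator $A$ that is independent of $\lambda$. This operator commutes with $p$, because automorphisms and twists by characters preserve the minimality of $K_L$-types. By (1) and (2), the image of $p\mathbb Hp$ in the sum of all the $I(\sigma,\lambda)$ is stable under the dilations $\lambda\mapsto t\lambda$. Hence $\cal N$ is a graded subspace of $\cal M$.

Suppose that $\cal N\neq M$. Then there is a nonzero $W_{\tT}$-invariant tensor $\sum_i\partial_i\otimes\chi_i$, with $\partial_i$ constant coefficient operators in $\lambda$, such that
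$$\Psi=\sum_i\partial_i\Theta_{\chi_i,\lambda}\big|_{\lambda=0}$$
vanishes on $p\mathbb Hp*\kappa$. By 3.1(2), the distribution $\Psi$ is not zero.

For $v\in\mathbb H$, the number $\Psi(v*\kappa)$ depends only on the action of $v$ on the jets at $\lambda=0$, of some fixed order, of the $I(\sigma,\lambda)$. These jets form a module of finite length. Let $p'$ be the projector on a finite set of $K_L$-types containing $\F$, with $v=p'vp'$. The algebra $p'\mathbb Hp'$ acts on the jets through a finite-dimensional algebra. By (1), $p$ is nonzero on each simple module of this algebra, so it generates the unit ideal. Thus $v$ acts on the jets as a sum of products $v_1pv_2$.

There is $v_1'\in\mathbb H$ such that $Av_1=v_1'A$ in all our induced representations. Hence
$$\tr(v_1pv_2A)=\tr(pv_2Av_1p)=\tr(pv_2v_1'pA).$$
It follows that $\Psi$ vanishes on $\mathbb H*\kappa$. The $K_L\times K_L$-isotypic components of $\Psi$ are analytic functions, being matrix coefficients of the module of jets. They vanish to infinite order on $\tK\cap\tL$, which meets every component of $\tL$. So $\Psi=0$, a contradiction. $\square$

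\subsection{Use of multipliers}
\stm{Lemma}{For each $\chi\in\X$ there is a linear map $\phi\mapsto h_\chi(\phi)$, from transforms of compactly supported distributions on $\f a$ to $\E(\tL)$, such that
$$\Theta_{\chi_1,\lambda}(h_\chi(\phi))=\sum_{w\in W_{\tT}}\langle w\chi_1,\chi\rangle\,\phi(w\lambda).$$
If $\phi$ has type $C$, so does $h_\chi(\phi)$. The latter has level $|\nu_\chi|+c$. For each $s\geq0$ there is $s'$ such that, uniformly in $\chi$,
$$|h_\chi(\phi)|_{-s'}\ll\big((1+|\nu_\chi|)R_C\big)^{s'}|\phi|_{-s}.$$}

Proof. We first reduce to finitely many $\chi$. If $\psi$ is a $\theta$-invariant algebraic character of $L_\C$, define $\xi(l\kappa)=\psi(l)/|\psi(l)|$. Since $\f c$ is central, these $\xi$ restrict to a subgroup of finite index in the character group of $T/(1-\theta)(T)\exp\f a$. So they have finitely many orbits in $\X$. Given $h_\chi$, we may take $h_{\xi\chi}=\xi^{-1}h_\chi$. This shifts $K_L$-types and infinitesimal characters by $d\xi$, which is compatible with the asserted bounds.

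Now fix $\chi$. Take $\f h=\f t_\C$, and view $\phi$ as a function on $\f h^*$ through restriction to $\f a$. Let $W^L$ be the absolute Weyl group of $L$. Let $\partial_{w_0}$ be the product of the divided differences $\partial_\alpha=\check\alpha^{-1}(1-s_\alpha)$ along a reduced word for its longest element. The pairing $(b,b')\mapsto\partial_{w_0}(bb')$ on $Sym(\f h)$ is perfect over $Sym(\f h)^{W^L}$. Choose dual homogeneous bases $b_j,b_j^*$, made of polynomials in the coroots. By Taylor expansion,
$$\phi=\sum_jb_jF_j,\qquad F_j=\partial_{w_0}(b_j^*\phi),$$
and the $F_j$ are $W^L$-invariant. This is the decomposition of Ra\"{\i}s used in [CD].

The value at $\nu$ of a divided difference is an average of a derivative over the segment $[\nu,s_\alpha\nu]$. Hence $F_j$ is the transform of a distribution supported in the convex hull of $W^L(C\cap\f a)$. By 1.3(1), for imaginary $\nu$,
$$|F_j(\nu)|\ll R_C^r(1+|\nu|)^{s+r}|\phi|_{-s}.\leqno(1)$$
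The vectors $\nu_\chi$ and $\re\nu_\chi$ are central and vanish on $\f a$. So $F_j$ is invariant under translation by them, and (1) also holds when $\re\nu=\re\nu_\chi$.

Let $u_j$ be given by Lemma 3.2 for $\chi$ and the restriction of $b_j$ to $\f a_\C^*$. Put
$$h_\chi(\phi)=\sum_jF_j\cdot u_j.$$
The formula for the traces follows from Lemma 3.2(i) and the invariance of the $F_j$. The type and the level are given by Lemma 1.5 for $\tL$. The estimate follows from (1), Lemma 3.2(ii) and 1.2(2). $\square$

\subsection{A section for distributions}
\stm{Proposition}{There is a controlled map $\cD:PW^{-\infty}\to\E(\tG)$ such that $pw\circ\cD=1$.}

Proof. Let $\tM$, $\tT$, $\tL$ be as in 3.1. For a virtual character $\Theta$ of $\tG$, put $\Phi_\Theta=|\det(1-\Ad\gamma\,|\,\f g/\f t)|^{1/2}\Theta$ on the regular part of $\tT$. Define $\Phi_\tau$ for $\tau\in D_{ell,0}(\tM,\omega)$ in the same way, with $\f m$ in place of $\f g$. Put $\zeta=\delta/|\delta|$. The space $\bar{\f u}$ is both the conjugate and the dual of $\f u$, so $|\delta|^2=|\det(1-\Ad\gamma\,|\,\f g/\f l)|$. We claim that

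(1) for basic $\tau$, we have a finite expansion $\zeta\Phi_\tau=\sum_{\chi\in\X}b_\chi(\tau)\chi$, in which only $\chi$ with $|\nu_\chi|\leq|\tau|+c$ occur.

A parabolic space with Levi $\tM$ and its opposite give a decomposition $\f u=(\f u\cap\f m_\C)\oplus\f u_+\oplus\f u_-$. Accordingly $\zeta=\zeta_M\zeta'$, where $\zeta_M$ comes from the first summand. Proposition 2.2(ii), applied to $\tT\subset\tM$, proves (1) for $\zeta_M\Phi_\tau$. The space $\f u_-$ is dual to $\bar{\f u}_+$. So if $\gamma$ has eigenvalues $z_i$ on $\f u_+$, then
$$\det(1-\Ad\gamma^{-1}\,|\,\f u_+\oplus\f u_-)=\prod_i(1-z_i^{-1})(1-\bar z_i)=\prod_i(-z_i^{-1})|1-z_i|^2.$$
Up to sign, $\zeta'$ is therefore the phase of $\det(\Ad\gamma\,|\,\f u_+)^{-1}$. This is a fixed unitary character of $\tT$, invariant under $\exp\f a$. This proves (1).

Let $\tT$ run over $\vartheta$-stable representatives of the $M$-conjugacy classes of elliptic maximal twisted tori of $\tM$. The elliptic product is a sum, with positive coefficients, of integrals of $\overline{\Phi_\tau}\Phi_{\tau_1}$ over the spaces $\tT/(1-\theta)(T)\exp\f a$. By Parseval's formula, there are $c_{\tT}>0$ with
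$$(\tau,\tau_1)_{ell}=\sum_{\tT}c_{\tT}\sum_\chi\overline{b_\chi(\tau)}\,b_\chi(\tau_1).\leqno(2)$$
In particular, the $b_\chi(\tau)$ are bounded for basic $\tau$. With the map $J$ attached to each $\tT$, put
$$\cR_\tau(\phi)=\sum_{\tT}c_{\tT}\sum_\chi\overline{b_\chi(\tau)}\,J(h_\chi(\phi)).$$
Let $\tM_1$ be a Levi space with $a_{\tM_1}\geq a_{\tM}$, and let $\tau_1\in D_{ell,0}(\tM_1,\omega)$. We claim that
$$pw(\cR_\tau(\phi))(\tau_1,\lambda)=\sum_w(\tau,w\tau_1)_{ell}\,\phi(w\lambda),\leqno(3)$$
where $w$ runs over $\{x\in G;\ x\tM_1x^{-1}=\tM\}/M_1$. This set may be empty.

We may take $\lambda$ imaginary. Let $\Theta$ be the character of $\Ind(\tau_{1,\lambda})$. It vanishes at the regular elements whose centralizer has split rank less than $a_{\tM}$. Since $\tT$ is a minimal Levi space of $\tL$, the restriction $\Theta|_{\tL}$ vanishes off the $L$-conjugates of $\tT$. On $\tT$, the formula for induced characters and (1) give
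$$\zeta\Phi_\Theta=\sum_w\sum_{\chi_1}b_{\chi_1}(w\tau_1)\,\chi_{1,w\lambda}.$$
The left side equals $|\det(1-\Ad\gamma\,|\,\f l/\f t)|^{1/2}\delta\Theta$, so it is invariant under $W_{\tT}$. By 3.1(2),
$$\delta\,\Theta|_{\tL}=|W_{\tT}|^{-1}\sum_w\sum_{\chi_1}b_{\chi_1}(w\tau_1)\,\Theta_{\chi_1,w\lambda}.$$
Proposition 2.2(ii), Lemma 3.3 and the same invariance give
$$\Theta(J(h_\chi(\phi)))=\sum_wb_\chi(w\tau_1)\,\phi(w\lambda).$$
Together with (2), this proves (3).

For $\varphi\in PW^{-\infty}$, put
$$\cR\varphi=\sum_{\tM}|N_G(\tM)/M|^{-1}\sum_\tau\cR_\tau(\varphi(\tau,\cdot)).$$
Here $\tM$ runs over representatives of the conjugacy classes of Levi spaces, and $\tau$ over an orthonormal basis of basic elements. For $\varphi$ of level $n$, there are $\ll n^r$ pairs $(\tau,\chi)$ that contribute. By Proposition 2.2(i), Lemma 3.3 and (1), the map $\cR$ is controlled.

Suppose that $\varphi$ vanishes on all $\tM$ with $a_{\tM}>a$. By (3) and the invariance of $\varphi$, the family $\varphi-pw(\cR\varphi)$ vanishes on all $\tM$ with $a_{\tM}\geq a$. So $1-pw\circ\cR$ is nilpotent. The finite sum
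$$\cD=\cR\circ\sum_{j\geq0}(1-pw\circ\cR)^j$$
is a section of $pw$. It is controlled, by 1.4(1). $\square$

\subsection{Smoothing}
Fix an integer $n\geq1$. Let $\varphi\in PW[C]$ vanish on the basic $\tau$ that do not satisfy $n-1\leq|\tau|<n$. Choose $c_1\geq0$, independent of $n$, such that every tempered $\pi$ not killing the image under $\cD$ of the families of level $n$ satisfies $|\re\nu_\pi|\leq n+c_1$. Put
$$a(\nu)^2=2(n+c_1)^2-\langle\nu,\nu\rangle,$$
with the complex bilinear form. For those $\pi$ we have $a(\nu_\pi)\asymp n+|\nu_\pi|$. For $\tau$ in the above range and imaginary $\lambda$, we have $a(\mu_\tau+\lambda)\asymp1+|\tau|+|\lambda|$.

For $x\in\R$, the functions $\cos(xa)$, $a^{-1}\sin(xa)$ and $a\sin(xa)$ are entire and $W$-invariant. They are transforms of distributions supported in the ball of radius $|x|$. They act on $\E(\tG)$ by Lemma 1.5, and on families through their values at $\mu_\tau+\lambda$. The map $pw$ commutes with these actions. Fix $\eta\in C_c^\infty(-1,1)$ of integral $1$. For $0<t\leq1$, put
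$$\cS_{n,t}\varphi=\int\frac1t\eta\Big(\frac xt\Big)\Big[\cos(xa)\cdot\cD\big(\cos(xa)\varphi\big)+\frac{\sin(xa)}a\cdot\cD\big(a\sin(xa)\varphi\big)\Big]dx.$$
The integrand is a continuous family of distributions, by 1.2(4). Since $\cos^2+\sin^2=1$, we have

(1) $pw(\cS_{n,t}\varphi)=\varphi$, and $\cS_{n,t}\varphi$ has type $C+B_{2t}$ and level $n+c$.

Apply a tempered $\pi$ to the integral. The outer multipliers become the scalars $\cos(xa(\nu_\pi))$ and $a(\nu_\pi)^{-1}\sin(xa(\nu_\pi))$. Integrate by parts $l$ times against them. This gains a factor $a(\nu_\pi)^{-l}$. A derivative of $\eta(x/t)$ costs $t^{-1}$, and a derivative inside $\cD$ multiplies the family by $a$. Since $\cD$ is controlled (take $s=0$ in the definition), we get, uniformly in $t$,
$$\|\pi(\cS_{n,t}\varphi)\|\ll R_C^r(n+|\nu_\pi|)^{r-l}\sum_{i=0}^lt^{-i}|\varphi|_{l+1-i}.$$
By 1.2(4), $\cS_{n,t}\varphi$ is a smooth function. Moreover there is a fixed $r_1$ such that, with $l=k+r_1$,
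$$\|\cS_{n,t}\varphi\|_k\ll n^{-2}R_C^r\sum_{i=0}^lt^{-i}|\varphi|_{l+1-i}.\leqno(2)$$

\subsection{End of the proof of Theorem 1.4}
It remains to remove the loss $B_{2t}$ in the support. By [St] VI.3.2, there is a continuous, rapidly decreasing function $\psi$ on $[1,\infty)$ with $\int\psi=1$ and $\int y^i\psi(y)\,dy=0$ for all $i\geq1$. For $\varphi\in PW[C]$ and $0<t\leq1$, put
$$(A_t\varphi)(\tau,\lambda)=\int_1^\infty\psi(y)\,\varphi\Big(\tau,\frac\lambda{1+ty}\Big)dy.$$
This family has type $(1+t)^{-1}C$. For imaginary $\lambda$ and $x\geq0$, Bernstein's inequality 1.3(1) gives
$$\Big|\frac{d^i}{dx^i}\varphi\Big(\tau,\frac\lambda{1+x}\Big)\Big|\ll R_C^i(1+x)^k(1+|\tau|+|\lambda|)^{-k}|\varphi|_{k+i}.$$
Taylor's formula and the vanishing of the moments of $\psi$ yield
$$|A_t\varphi-\varphi|_k\ll(R_Ct)^i|\varphi|_{k+i}\qquad(i,k\geq0).$$
Put $\varphi_0=A_1\varphi$, and $\varphi_j=(A_{2^{-j}}-A_{2^{1-j}})\varphi$ for $j\geq1$. Then $\varphi=\sum_j\varphi_j$, the family $\varphi_j$ has type $(1+2^{-j})^{-1}C$, and
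$$|\varphi_j|_k\ll(2^{-j}R_C)^i|\varphi|_{k+i}.\leqno(1)$$

Let $\varphi_{j,n}$ be the part of $\varphi_j$ where $n-1\leq|\tau|<n$. Put $t_j=2^{-j-2}\epsilon$ and
$$\cS_\epsilon\varphi=\sum_{n\geq1}\sum_{j\geq0}\cS_{n,t_j}\varphi_{j,n}.$$
This formula is linear in $\varphi$ and does not involve $C$. In the $i$-th term of 3.5(2), apply (1) with $i+1$ in place of $i$. With $l=k+r_1$, we obtain
$$\|\cS_{n,t_j}\varphi_{j,n}\|_k\ll n^{-2}\,2^{-j}R_C^{r+l+1}|\varphi|_{l+2}.$$
So the series converges in every Sobolev norm and satisfies the estimate of the theorem. In particular, $\cS_\epsilon$ is continuous. By 3.5(1), it is a section of $pw$ and raises levels by a constant independent of $\epsilon$. Finally, if $C\supset B_\epsilon$, convexity gives
$$\frac1{1+2^{-j}}\,C+B_{2t_j}\subset\frac1{1+2^{-j}}\,C+\frac{2^{-j}}{1+2^{-j}}\,C=C.$$
Every term has type $C$, and so does the sum. $\square$

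\section{Stability and transfer}

\subsection{The stable Paley--Wiener theorem}
Suppose that the triple is quasi-split with inner torsion. By [IV] Theorem 2.3, $pw^{st}$ is a homeomorphism from $SI(\tG)$ onto the direct summand $PW^{\infty,st}(\tG)$ of $PW^\infty(\tG)$. The projection on this summand acts orthogonally on the variable $\tau$ and respects infinitesimal characters. So it preserves types and levels, and does not increase norms. Theorem 1.4 gives the following.

\stm{Corollary}{The map $\cS_\epsilon\circ pw^{st}$ is a continuous linear section of $C_c^\infty(\tG)\to SI(\tG)$. For every admissible neighbourhood $C$ of $0$, the map $pw^{st}$ identifies the image in $SI(\tG)$ of the smooth functions of type $C$ with $PW^{\infty,st}(\tG)\cap PW[C]$.}

\subsection{The theorem}
The triple is again arbitrary. Let ${\bf G}'$ be a relevant elliptic endoscopic datum. Choose auxiliary data as in [IV] 2.1 and 3.2, with $\lambda_1$ unitary and $\lambda_{\f A_{G_1'}}$ trivial. We write $Z_1$ for the central torus called $C_1$ there.

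Apply 1.1 to $\tG_1'$ and to its quotient $\tG'$, with the function $H_{\tG'}$ of [IV] 2.1(1). Corresponding semisimple elements have corresponding hyperbolic parts. So the functions $H_{\tM}$ and $H_{\tM'}$ also agree on corresponding Levi spaces. Choose the form on $\f g'$ so that $\f h'^*\simeq\f h^{\theta,*}$ is an isometry. This is possible because the Weyl group and the Galois group of $G'$ act on that space by isometries. Extend the form to $\f g_1'$ as an orthogonal sum, so that $\f p_1'=\f p'\oplus\A_{Z_1}$.

A function in $C_{c,\lambda_1}^\infty(\tG_1')$ has type $C'\subset\f p'$ if its support projects into $\tG'[C']$. Its $L^2$-norms are taken modulo $Z_1$. We say that an admissible $C'$ \emph{dominates} $C$ if, whenever $\tM'$ corresponds to $\tM$, the isomorphism $\A_{\tM}\simeq\A_{\tM'}$ maps $C\cap\A_{\tM}$ into $C'$. A ball dominates the ball of the same radius.

\stm{Theorem}{There are constants $c,r$ and, for each $0<\epsilon\leq1$, a continuous linear map
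$$\cT_\epsilon:C_c^\infty(\tG)\to C_{c,\lambda_1}^\infty(\tG_1')$$
with the following properties.

(i) $\cT_\epsilon f$ is a transfer of $f$, and it depends only on $f^{{\bf G}'}$.

(ii) Let $C'\supset B_\epsilon$ be admissible. If $f$ has type $C$ and $C'$ dominates $C$, then $\cT_\epsilon f$ has type $C'$. More generally, $\cT_\epsilon f$ has type $C'$ as soon as some transfer of $f$ does.

(iii) If $f$ has level $n$, then $\cT_\epsilon f$ has level $n+c$.

(iv) If $f$ has type $C$, then $\|\cT_\epsilon f\|_k\ll R_C^{k+r}\|f\|_{k+r}$ for all $k\geq0$.}

Proof. Let $f'$ be any transfer of $f$; one exists by [S]. Let $\sigma\in D_{ell,0}(\tM_1')$ be stable, with central character $\lambda_1$ on $Z_1$, and let $\lambda\in\A_{\tM',\C}^*$. By [IV] Theorem 3.2 and Corollary 3.3,
$$\tr\Ind(\sigma_\lambda)(f')=\begin{cases}pw(f)({\bf t}\sigma,\lambda)&\text{if $\tM'$ corresponds to $\tM$,}\\ 0&\text{if $\tM'$ is not relevant.}\end{cases}\leqno(1)$$
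Here ${\bf t}\sigma\in D_{ell,0}(\tM,\omega)$ is the elliptic spectral transfer. The map $\bf t$ carries infinitesimal characters along a fixed affine isometry ([IV] 2.1 and 3.1). So for basic $\sigma$ we can write ${\bf t}\sigma=m_\sigma\tau$, where either $m_\sigma=0$, or $\tau$ is basic and $\big||\sigma|-|\tau|\big|\leq c$. We claim that
$$|m_\sigma|\ll(1+|\sigma|)^r.\leqno(2)$$
Otherwise there are basic $\sigma_j$ with $|m_{\sigma_j}|\geq(2+|\sigma_j|)^j$. Since $\bf t$ is bounded on finite-dimensional spaces, $|\sigma_j|\to\infty$. We may assume that the corresponding $\tau_j$ have distinct infinitesimal characters. By [IV] Theorem 1.4, some test function on $\tM$ has trace $m_{\sigma_j}^{-1}$ on $\tau_j$ for all $j$. Its transfer has trace $1$ on every $\sigma_j$. This contradicts the rapid decrease of its traces, and proves (2).

For arbitrary $\sigma\in D_{ell,0}(\tM_1')$, let $\sigma^\flat$ be its orthogonal projection on the stable elements with central character $\lambda_1$. Let $\beta$ be the transform of a smooth function on $\A_{Z_1}$, supported in $B_\epsilon$, with $\beta(0)=1$. Put
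$$\varphi_f(\sigma,\lambda+\xi)=\beta(\xi)\,\tr\Ind(\sigma^\flat_\lambda)(f'),\qquad\lambda\in\A_{\tM',\C}^*,\ \xi\in\A_{Z_1,\C}^*.$$
This family is invariant under the Weyl group. It depends only on $f^{{\bf G}'}$, and it is linear in $f$. By (1), (2) and Theorem 1.4(i), it has type $C'\times B_\epsilon$ if $C'$ dominates $C$, it has level $n+c$ if $f$ has level $n$, and
$$|\varphi_f|_k\ll R_C^r\|f\|_{k+r}.$$
If $f'$ has type $C'$, then $\varphi_f$ again has type $C'\times B_\epsilon$. This follows from the proof of Theorem 1.4(i), carried out modulo $Z_1$.

Using the section $\cS_\epsilon$ for $\tG_1'$, define
$$(\cT_\epsilon f)(\gamma_1)=\int_{Z_1}\lambda_1(z)\,(\cS_\epsilon\varphi_f)(z\gamma_1)\,dz.$$
For $\sigma$ and $\lambda$ as in (1), the trace of $\cT_\epsilon f$ on $\Ind(\sigma_\lambda)$ is $\varphi_f(\sigma,\lambda)$, which is the trace of $f'$. By [IV] Theorem 2.3, in the form with central character used in [IV] 3.4, these two functions have the same stable orbital integrals. This proves (i).

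Assertions (ii) and (iii) follow from Theorem 1.4(ii), applied to $C'\times B_\epsilon$. For (iv), take $C'=B_{R_C}$. The support of $\cS_\epsilon\varphi_f$ meets each $Z_1$-orbit in a set of bounded measure. Hence $\|\cT_\epsilon f\|_k\ll\|\cS_\epsilon\varphi_f\|_k$, and Theorem 1.4(ii) gives the estimate. Continuity follows from (ii) and (iv). $\square$

\subsection{Finitely differentiable functions and Schwartz functions}
\stm{Corollary}{(i) There is $r$ such that, for every $k\geq0$, $\cT_\epsilon$ extends continuously to a map from compactly supported functions of class $C^{k+r}$ to functions of class $C^k$ that are compactly supported modulo $Z_1$. The function $\cT_\epsilon f$ is a transfer of $f$, and the character identities of [IV] Corollary 3.3 hold for this pair.

(ii) The same operator extends to a continuous map between the Harish-Chandra Schwartz spaces, and $\cT_\epsilon f$ is again a transfer of $f$.}

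Proof. For (i), approximate $f$ in $C^{k+r}$ by smooth functions with supports in a fixed compact set. By Theorem 4.2(ii), (iv) and the Sobolev inequality, their images converge in $C^k$, with supports in a fixed compact set modulo $Z_1$. Strongly regular orbital integrals and characters are measures, so the identities pass to the limit.

For (ii), put $\ell(\kappa\exp X)=1+|X|$ for $\kappa\in\tK$ and $X\in\f p$, and similarly on $\tG'$. The Schwartz topology is defined by the norms $\|f\|_{k,N}$ obtained by inserting the weight $\ell^N$ in $\|f\|_k$. Take a smooth partition of unity $(\chi_j)_{j\geq1}$, with uniformly bounded derivatives, such that $|\ell-j|\leq2$ on the support of $\chi_j$. For $f\in C_c^\infty(\tG)$, Theorem 4.2(ii) and (iv) give
$$\|\cT_\epsilon f\|_{k,N}\ll\sum_jj^{N+k+r}\|\chi_jf\|_{k+r}\ll\|f\|_{k+r,\,N+k+r+2}.$$
Test functions are dense in the Schwartz space, and strongly regular orbital integrals are tempered. This proves (ii). $\square$

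\subsection{Sharpness}
The radius in Theorem 4.2(ii) cannot be lowered for all endoscopic data at once, unless it can already be lowered on $\tG$.

\stm{Corollary}{Let $t>0$ and $f\in C_c^\infty(\tG)$. Then $f$ has the same $\omega$-orbital integrals as a smooth function of type $B_t$ if and only if, for every relevant elliptic ${\bf G}'$, it has a transfer of type $B_t$.}

Proof. Necessity is Theorem 4.2. For the converse, let $\psi$ be a smooth function on $\R$ that vanishes exactly on $(-\infty,t]$. Multiply the inverse transform of each $pw(f)(\tau,\cdot)$ by $\psi(|H|)$. The resulting family lies in $PW^\infty(\tG,\omega)$, so it equals $pw(f_1)$ for some $f_1$. By 4.2(1) and the hypothesis, $f_1^{{\bf G}'}=0$ for all ${\bf G}'$. The transfer to the set of all relevant elliptic data is injective ([I] 4.11), so $pw(f_1)=0$. Thus $pw(f)$ has type $B_t$, and Theorem 1.4(ii) applies. $\square$

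{\bf Remark.} None of $\epsilon$, $c$, $r$ can be zero in Theorem 4.2. Take $\tG=G=SU(2)$ and $G'=SL_2(\R)$, and let $f$ be the character of dimension $n\geq2$. It has type $\{0\}$, its largest weight is $n-1$, and $\|f\|_0$ is independent of $n$. Let $\pi_n^\pm$ be the discrete series with the same infinitesimal character. Their weights are $\pm(n+1),\pm(n+3),\dots$, and their formal degree is proportional to $n$. For every transfer $f'$, the number $|\tr\pi_n^+(f')+\tr\pi_n^-(f')|$ is a nonzero constant. So $f'$ does not have type $\{0\}$, and it involves a weight of absolute value at least $n+1$. If its level exceeds that of $f$ by a bounded amount, the operators $\pi_n^\pm(f')$ have bounded rank. The Plancherel formula then gives $\|f'\|_0\gg n^{1/2}$.

\subsection{The complex case}
A triple over $\C$ defines one over $\R$ by restriction of scalars, as in [IV] 3.6. All the statements above therefore hold over both archimedean fields.

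\bigskip
\noindent{\bf Bibliography}

\medskip
[An] J.-Ph. Anker: {\it The spherical Fourier transform of rapidly decreasing functions}, J. Funct. Anal. 96 (1991), p. 331--349

[A1] J. Arthur: {\it A Paley--Wiener theorem for real reductive groups}, Acta Math. 150 (1983), p. 1--89

[A2] J. Arthur: {\it The trace Paley--Wiener theorem for Schwartz functions}, Contemp. Math. 177 (1994), p. 171--180

[At] M. F. Atiyah: {\it Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974

[B1] A. Bouaziz: {\it Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987), p. 1--79

[B2] A. Bouaziz: {\it Int\'egrales orbitales sur les groupes de Lie r\'eductifs}, Ann. Sci. ENS 27 (1994), p. 573--609

[CO] W. Casselman, M. S. Osborne: {\it The $\f n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975), p. 219--227

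[CD] L. Clozel, P. Delorme: {\it Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs}, I, Invent. Math. 77 (1984), p. 427--453; II, Ann. Sci. ENS 23 (1990), p. 193--228

[CHH] M. Cowling, U. Haagerup, R. Howe: {\it Almost $L^2$ matrix coefficients}, J. reine angew. Math. 387 (1988), p. 97--110

[D1] P. Delorme: {\it Homomorphismes de Harish-Chandra li\'es aux $K$-types minimaux des s\'eries principales g\'en\'eralis\'ees des groupes de Lie r\'eductifs connexes}, Ann. Sci. ENS 17 (1984), p. 117--156

[D2] P. Delorme: {\it Sur le th\'eor\`eme de Paley--Wiener d'Arthur}, Ann. of Math. 162 (2005), p. 987--1029

[DM] P. Delorme, P. Mezo: {\it A twisted invariant Paley--Wiener theorem for real reductive groups}, Duke Math. J. 144 (2008), p. 341--380

[KM] T. Kaletha, P. Mezo: {\it On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups}, arXiv:2605.06922

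[K1] B. Kostant: {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), p. 329--387

[K2] B. Kostant: {\it On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. ENS 6 (1973), p. 413--455

[L] J.-P. Labesse: {\it Pseudo-coefficients tr\`es cuspidaux et $K$-th\'eorie}, Math. Ann. 291 (1991), p. 607--616

[Me] P. Mezo: {\it Tempered spectral transfer in the twisted endoscopy of real groups}, J. Inst. Math. Jussieu 15 (2016), p. 569--612

[R] D. Renard: {\it Int\'egrales orbitales tordues sur les groupes de Lie r\'eductifs r\'eels}, J. Funct. Anal. 145 (1997), p. 374--454

[S] D. Shelstad: {\it On geometric transfer in real twisted endoscopy}, Ann. of Math. 176 (2012), p. 1919--1985

[St] E. M. Stein: {\it Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970

[Su] M. Sunohara: {\it Stable harmonic analysis and stable transfer}, arXiv:2505.04910

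[V1] D. Vogan: {\it Irreducible characters of semisimple Lie groups II}, Duke Math. J. 46 (1979), p. 805--859

[V2] D. Vogan: {\it Representations of real reductive Lie groups}, Birkh\"auser, 1981

[W] J.-L. Waldspurger: {\it La formule des traces locale tordue}, arXiv:1205.1100

[I] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I: endoscopie tordue sur un corps local}, arXiv:1401.4569

[IV] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue IV: transfert spectral archim\'edien}, arXiv:1403.1454

\end{document}
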